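\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\ASM}{ASM}
\DeclareMathOperator{\DPP}{DPP}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\B}{B}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\Br}[1]{\Bigl\langle #1 \Bigr\rangle}

\title[A short bijective proof of the ASM theorem]{A short bijective proof of the ASM theorem\\ and of the ASM-DPP relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Konvalinka constructed bijections that prove the refined enumeration formula for alternating sign matrices and the refined equinumerosity of these matrices with descending plane partitions. We give a much shorter, self-contained construction of such bijections. It uses signed sets, written as power series, and passes through a single determinant. The matrices are linked to this determinant by telescoping and by exchanging pairs of variables, and the plane partitions are linked to it by lattice paths. The product formula comes from renaming three letters cyclically. The auxiliary factor of the original bijections does not arise. Like the original construction, ours uses the involution principle.
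\end{abstract}

\maketitle

\section{Introduction}

A bijective proof explains an equality between two numbers by matching the objects that they count. For alternating sign matrices, such proofs arrived decades after the equalities were conjectured. The first ones are due to Fischer and Konvalinka \cite{FK1,FK2} and occupy two papers with about 40 pages in total. Our purpose is to obtain their main results, from scratch, in a few pages.

An \emph{alternating sign matrix} (ASM) is a square matrix over $\{0,1,-1\}$ in which the nonzero entries of every row and every column read $1,-1,1,\ldots,-1,1$. Mills, Robbins and Rumsey \cite{MRR83} conjectured that there are
\begin{equation}\label{eq:product}
\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}
\end{equation}
ASMs of order $n$. Proofs were found by Zeilberger \cite{Zei96a}, Kuperberg \cite{Kup96} and Fischer \cite{Fis07,Fis16}. The refinement by the position of the $1$ in the top row was first proved in \cite{Zei96b}.

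A \emph{descending plane partition} (DPP) is a possibly empty array of positive integers, with each row starting one column to the right of the row above, such that rows decrease weakly, columns decrease strictly, and the first entry of each row exceeds the length of that row but does not exceed the length of the row above, if there is one. For example,
\[
\begin{matrix}6&6&4&3&1\\ &4&2\\ &&1\end{matrix}
\quad\text{is not a DPP, while}\quad
\begin{matrix}6&6&4&3&1\\ &4&3\\ &&2\end{matrix}
\quad\text{is one.}
\]
Andrews \cite{And79} showed that \eqref{eq:product} counts the DPPs with entries at most $n$.

\subsection*{The product formula}
We keep the notation of \cite{FK2}. Let $1\le i\le n$ and $[n]=\{1,\ldots,n\}$.
\begin{itemize}
\item $\ASM_n$ is the set of ASMs of order $n$, and $\ASM_{n,i}$ consists of those whose top row has its $1$ in column $i$. Removing the first row and column identifies $\ASM_{n,1}$ with $\ASM_{n-1}$.
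\item $\B_n$ is the set of $(2n-1)$-element subsets of $[3n-2]$, and $\B_{n,i}$ consists of those with median $n+i-1$. Thus $|\B_{n,i}|=\binom{n+i-2}{n-1}\binom{2n-i-1}{n-1}$.
\item $\DPP_n$ is the set of DPPs with entries at most $n$, and $\DPP_{n,i}$ consists of those with exactly $i-1$ entries equal to $n$. Thus $\DPP_{n,1}=\DPP_{n-1}$.
\end{itemize}
Since the maps themselves are the object of interest, we also adopt the Problem--Construction format of \cite{FK1,FK2}.

\begin{problem}\label{prob:product}
For $1\le i\le n$, construct a bijection
\[
\B_{n,1}\times\ASM_{n,i}\longrightarrow\ASM_{n,1}\times\B_{n,i}.
\]
\end{problem}

Taking the product with the identity map of $\DPP_{n-1}$ gives a bijection
\[
\DPP_{n-1}\times\B_{n,1}\times\ASM_{n,i}\longrightarrow\DPP_{n-1}\times\ASM_{n,1}\times\B_{n,i},
\]
which is the first main result of \cite{FK2}. Problem~\ref{prob:product} expresses $|\ASM_{n,i}|$ as $|\ASM_{n-1}|\,|\B_{n,i}|/|\B_{n,1}|$. Summation over $i$ gives $|\ASM_n|/|\ASM_{n-1}|=\binom{3n-2}{2n-1}/\binom{2n-2}{n-1}$, and hence \eqref{eq:product}.

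\subsection*{The relation with DPPs}
Our second map goes directly from ASMs to DPPs.

\begin{problem}\label{prob:dpp}
For $1\le i\le n$, construct a bijection
\[
\ASM_{n,i}\longrightarrow\DPP_{n,i}.
\]
\end{problem}

Combining this map with the inverse of its case $i=1$ gives a bijection
\[
\DPP_{n-1}\times\ASM_{n,i}\longrightarrow\ASM_{n,1}\times\DPP_{n,i},
\]
which is the second main result of \cite{FK2}. A factor with a distinguished element, such as $\DPP_{n-1}$, can always be cancelled afterwards by a general procedure \cite{FP}. Here there is nothing to cancel.

\subsection*{Earlier work}
Both constructions rest on one determinant. Numerically, it says that $|\ASM_{n,i}|$ is the determinant of the matrix whose rows list the first $n$ coefficients of $E_1,\ldots,E_{n-1},t^{i-1}$, where
\begin{equation}\label{eq:E}
E_q=(1-t)^{n-1-q}-t^q(1-t)^{n-1}.
\end{equation}
For $n=4$ the first three rows are
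\[
\begin{pmatrix}1&-3&4&-3\\ 1&-1&-1&3\\ 1&0&0&-1\end{pmatrix}.
\]
The four determinants are $7,14,14,7$, and the vector $(20,40,40,20)$ of the numbers $|\B_{4,i}|$ lies in the kernel of this matrix.

Binomial determinants that count both ASMs and DPPs are known, see Behrend, Di Francesco and Zinn-Justin \cite{BDZ}. The closest predecessor of our route is a computational one, used in \cite{FS} and summarized by Fischer and Reibnegger in \cite[\S2]{FR}. It starts from Fischer's operator formula \cite{Fis06}, applies an antisymmetrizer-to-determinant lemma \cite{AFKNT,AF} (see also \cite{FZ}), divides by a Vandermonde product, passes to a limit, and quotes Andrews' determinant evaluation. Our Problem~\ref{prob:mt} is a version of the operator formula, and Problem~\ref{prob:det} uses the expansion behind that lemma, which also has a combinatorial proof in \cite[Appendix~A]{AF}. Evaluating such determinants by exhibiting a solution of a linear system goes back to \cite{MRR82}, and a linear system for the numbers $|\B_{n,i}|$ is central to \cite{Fis07,FK2}. Our contribution consists of short sijections for these steps, a choice of variables in which they fit together without division or limits, and the three-letter argument of Section~\ref{sec:B}. None of the results just mentioned is assumed.

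On the bijective side, Inoue \cite{Ino} gave a more natural alternative to the main sijection of \cite{FK1}. A preprint of Schlosser \cite{Sch} announces a statistic-preserving ASM-DPP bijection of a different kind, built from six types of local growth rules, a confluence argument and an appendix of local certificates. It takes the product formula from the literature. We have not verified that construction and do not use it.

\subsection*{Outline}
Section~\ref{sec:signed} sets up signed series. Section~\ref{sec:B} deals with the sets $\B_{n,i}$, and Section~\ref{sec:linalg} with determinants in general. Monotone triangles are treated in Section~\ref{sec:mt}, and the two bijections are assembled in Section~\ref{sec:final}.

\section{Signed series and sijections}\label{sec:signed}

We use the signed sets and sijections of \cite{FK1}, with weights added. A \emph{signed set} is a set each of whose elements is declared positive or negative. In an ordinary set all elements are positive. A \emph{signed series} is a signed set in which every element also has a \emph{weight}, a monomial with integer exponents in finitely many given variables. We require that the exponents be bounded below and that each weight occur finitely often. If no exponent is negative, we speak of a \emph{signed power series}. A finite signed set is a signed series in which all weights are $1$.

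Algebraic expressions will always denote signed series, as follows.
\begin{itemize}
\item $F+G$ is the disjoint union. $FG$ is the Cartesian product, with signs and weights multiplied. $-F$ is $F$ with all signs reversed.
\item $0$ is the empty set, and a monomial is a single positive element of that weight.
\item $X=1+t+t^2+\cdots$, and $X_p=1+t_p+t_p^2+\cdots$.
\item $[t^m]F$ is the finite signed set of elements of $F$ of weight $t^m$, with the weight forgotten. The same notation is used for several variables.
\end{itemize}

A \emph{sijection} $F\Rightarrow G$ is a weight-preserving, sign-reversing involution on $F-G$. If $F$ and $G$ have only positive elements, this is just a weight-preserving bijection between them. We write $F\approx G$ to record that a particular sijection has been constructed. We never infer this from an equality of cardinalities.

Sijections can be reversed, added, restricted to a set of weights, and multiplied by a fixed series (by acting on one coordinate). They can also be composed, by the involution principle of Garsia and Milne \cite{GM}. Given $\varphi\colon F\Rightarrow G$ and $\psi\colon G\Rightarrow H$, start at an element of $F$ or $H$ and apply $\varphi$ and $\psi$ alternately until an element of $F$ or $H$ is reached again. The $2$-cycles of $\varphi$ and $\psi$ form a graph with finite components, in which the elements of $G$ have degree $2$ and all others have degree $1$. So the walk stops at the other end of a path. Each step reverses the sign, and so does each passage between $-G$ and $G$. Hence the two ends have opposite signs in $F-H$.

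The associative, commutative and distributive laws are evident bijections, and $F-F\approx0$ by matching the two copies of each element. We may therefore expand, factor and cancel as in a commutative ring, each step being an explicit sijection. We need just one more rule, the bijection $X\approx1+tX$ that splits off the element of weight $1$. It gives
\begin{equation}\label{eq:X}
tX^a\approx X^a-X^{a-1}\qquad\text{and}\qquad(1-t)X^a\approx X^{a-1}\qquad(a\ge1).
\end{equation}

\section{Three letters and the sets $\B_{n,i}$}\label{sec:B}

Fix $n$. For a signed power series $f$ in $t$, put
\[
\beta(f)=\sum_{m=0}^{n-1}\B_{n,m+1}\times[t^m]f.
\]
This operation respects sums and sijections. Recall $E_q$ from \eqref{eq:E}.

\begin{problem}\label{prob:kernel}
For $1\le q\le n-1$, construct a sijection $\beta(E_q)\Rightarrow0$.
\end{problem}

\begin{proof}[Construction]
Let $N=n-1$. For nonnegative $a,b,c$ with sum $3N$, define
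\[
K(a,b,c)=[u^Nv^Nw^N]\,(u-v)^a(v-w)^b(w-u)^c.
\]
Its elements are words with $N$ copies of each letter, made of three blocks over the alphabets $\{u,v\}$, $\{v,w\}$ and $\{w,u\}$. Moving the first block to the end and renaming $v,w,u$ as $u,v,w$ gives a sign-preserving bijection
\begin{equation}\label{eq:cyclic}
K(a,b,c)\approx K(b,c,a).
\end{equation}

Let $0\le m\le 2N$. A word in $K(0,2N-m,N+m)$ is determined by the positions of the $N$ letters $u$ in the block of length $N+m$ and of the $N$ letters $v$ in the block of length $2N-m$. There is no such word if $m>N$. If $m\le N$, the two sets of positions describe the parts below and above the median of a member of $\B_{n,m+1}$, and the sign of the word is $(-1)^{N+(N-m)}$. In both cases $K(0,2N-m,N+m)\approx(-1)^m\beta(t^m)$.

Now let $a,b\ge0$ with $a+b\le2N$. Replace each factor $u-v$ by $-(v-w)-(w-u)$ and expand, letting $J$ record the factors in which $w-u$ is chosen:
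\begin{align*}
K(b,2N-a-b,N+a)&\approx(-1)^b\sum_{J\subseteq[b]}K(0,2N-a-|J|,N+a+|J|)\\
&\approx(-1)^{a+b}\beta\bigl(t^a(1-t)^b\bigr).
\end{align*}
The choices $(a,b)=(q,N)$ and $(a,b)=(0,N-q)$ have the same sign $(-1)^{a+b}$. Their left-hand sides are $K(N,N-q,N+q)$ and $K(N-q,N+q,N)$, which are matched by \eqref{eq:cyclic}. Hence $\beta(t^q(1-t)^N)\approx\beta((1-t)^{N-q})$.
\end{proof}

\section{Sijections for determinants}\label{sec:linalg}

For a signed series $F$ in $t_1,\ldots,t_n$, let $\br F$ be the finite signed set of those elements of $F$ whose exponent vector is a permutation of $(0,1,\ldots,n-1)$, with their signs multiplied by the sign of that permutation. Again, this operation respects sums and sijections. For signed power series $f_1,\ldots,f_n$ in $t$ we write
\[
\det(f_1,\ldots,f_n)=\br{f_1(t_1)\cdots f_n(t_n)}.
\]

We call $F$ \emph{symmetric in $t_p,t_q$} (where $p\neq q$) if it comes with a sign-preserving involution that interchanges the exponents of $t_p$ and $t_q$. This involution changes the sign of the permutation, so
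\begin{equation}\label{eq:swap}
\br F\approx0\quad\text{if $F$ is symmetric in $t_p,t_q$.}
\end{equation}
Symmetry in several variables means symmetry in each pair of them. In our applications, exchanging the indices $p$ and $q$ merely permutes the factors or summands of the expression for $F$, and this defines the involution.

The next three constructions are sijective forms of standard facts about determinants.

\begin{problem}\label{prob:factor}
Let $S$ and $F$ be signed power series, with $S$ symmetric in $t_1,\ldots,t_n$, and let $S_0$ be the signed set of elements of $S$ of weight $1$. Construct a sijection $\br{SF}\Rightarrow S_0\times\br F$.
\end{problem}

\begin{proof}[Construction]
Take $(s,f)\in\br{SF}$. If two exponents of $f$ agree, choose the lexicographically first such pair of positions $p<q$, and apply the involution for $t_p,t_q$ to $s$. This transposes two exponents of $(s,f)$ and so reverses its sign. Otherwise the exponents of $f$ are distinct and nonnegative, so their sum is at least $\binom n2$. This forces $s\in S_0$. The pairs of this second kind are exactly the elements of $S_0\times\br F$.
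\end{proof}

\begin{problem}\label{prob:triangular}
Let $f_1,\ldots,f_{n-1}$ be signed power series in $t$, and put
\[
g_q=f_q(t_q)+\sum_{j=1}^{q-1}c_{q,j}\,f_j(t_q),
\]
where $c_{q,j}$ is symmetric in $t_1,\ldots,t_q$. Given $H$ symmetric in $t_1,\ldots,t_{n-1}$, construct a sijection
\[
\br{g_1\cdots g_{n-1}H}\Longrightarrow\br{f_1(t_1)\cdots f_{n-1}(t_{n-1})H}.
\]
\end{problem}

\begin{proof}[Construction]
Keep the elements that use the first summand of every $g_q$. Group the others by the first $q$ for which a different summand is used, and by the index $j<q$ of that summand. The group belonging to $(q,j)$ is
\[
\br{f_1(t_1)\cdots f_{q-1}(t_{q-1})\cdot c_{q,j}f_j(t_q)\cdot g_{q+1}\cdots g_{n-1}H}.
\]
This product contains $f_j(t_j)f_j(t_q)$, and each of its other factors is symmetric in $t_j,t_q$. So the group cancels by \eqref{eq:swap}.
\end{proof}

\begin{problem}\label{prob:cramer}
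Given signed power series $f_1,\ldots,f_{n+1}$ in $t$, construct a sijection
\[
\sum_{r=1}^{n+1}(-1)^r\beta(f_r)\times\det(f_1,\ldots,f_{r-1},f_{r+1},\ldots,f_{n+1})\Longrightarrow0.
\]
\end{problem}

\begin{proof}[Construction]
An element consists of an index $r$, one element of each $f_s$, say of weight $t^{a_s}$, and a member of $\B_{n,a_r+1}$. Here $0\le a_r\le n-1$, and the $a_s$ with $s\ne r$ form a permutation of $0,\ldots,n-1$. So there is a unique $r'\ne r$ with $a_{r'}=a_r$. Replace $r$ by $r'$ and keep everything else. The permutation changes by a cycle of length $|r-r'|$, so the sign is multiplied by $(-1)^{r-r'}(-1)^{|r-r'|-1}=-1$.
\end{proof}

\section{Monotone triangles}\label{sec:mt}

A \emph{monotone triangle} is a triangular array of integers whose rows, of lengths $1,\ldots,n$, increase strictly, and in which the row $l$ above a row $k$ satisfies $k_p\le l_p\le k_{p+1}$. We encode a row $k$ by the weakly increasing sequence $\lambda$ with $\lambda_p=k_p-p+1$. The possible rows above $\lambda$ are then the weakly increasing sequences $\mu$ with
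\begin{equation}\label{eq:interlace}
\lambda_p\le\mu_p\le\lambda_{p+1}+1.
\end{equation}
Let $\MT_m(\lambda)$ be the set of monotone triangles whose bottom row $k$ is encoded by $\lambda$ and in which more than $m$ rows end with $k_n$. These rows are necessarily the lowest ones. Put
\[
V_n=\prod_{1\le p<q\le n}(X_q-t_p).
\]
For $m=0$, the following is a coefficient form of the operator formula \cite{Fis06}. As in Fischer's proofs, we telescope and show that the unwanted terms vanish by a symmetry in two adjacent variables.

\begin{problem}\label{prob:mt}
Given $1\le\lambda_1\le\cdots\le\lambda_n$ and $m\ge0$, construct a sijection
\[
\MT_m(\lambda)\Longrightarrow\br{t_n^m\,V_n\,X_1^{\lambda_1}\cdots X_n^{\lambda_n}}.
\]
\end{problem}

\begin{proof}[Construction]
We use induction on $n$. For $n=1$, both sides consist of one positive element if $m=0$, and are empty otherwise. Let $n\ge2$. For $1\le p\le n-1$, put
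\[
L_p=-t_p^{-1}X_p^{\lambda_p-1},\qquad U_p=t_p^{-1}X_p^{\lambda_{p+1}+1}.
\]
Telescoping with \eqref{eq:X} gives
\begin{equation}\label{eq:telescope}
X_p^{\lambda_p}+X_p^{\lambda_p+1}+\cdots+X_p^{\lambda_{p+1}+1}\approx L_p+U_p.
\end{equation}
For $0\le j\le n-1$, define
\[
G_j=\sum_{\mu}X_1^{\mu_1}\cdots X_j^{\mu_j},\qquad
T_j=\sum_{r=1}^{j+1}L_1\cdots L_{r-1}U_r\cdots U_j,
\]
where $\mu$ runs over the weakly increasing sequences of length $j$ that satisfy \eqref{eq:interlace}. Thus $G_0=T_0=1$. We first express the two sides of the problem through $G_j$ and $T_j$, with
\begin{equation}\label{eq:jH}
(j,H)=\begin{cases}(n-1,\ 1)&\text{if }m=0,\\ (n-2,\ t_{n-1}^{m-1}X_{n-1}^{\lambda_n+1})&\text{if }m>0.\end{cases}
\end{equation}

\emph{The left-hand side.} Delete the bottom row. If $m=0$, we get an element of $\MT_0(\mu)$ for an arbitrary row $\mu$ above $\lambda$. If $m>0$, we get an element of $\MT_{m-1}(\mu)$ with $\mu_{n-1}=\lambda_n+1$, and this value puts no further restriction on $\mu_1,\ldots,\mu_{n-2}$. By induction, $\MT_m(\lambda)\approx\br{V_{n-1}G_jH}$.

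\emph{The right-hand side.} Sort the elements by the index $r$ for which $t_r$ has exponent $0$. If $m>0$, then $r\ne n$. Keeping only the elements with exponent $0$ in $t_r$ turns $X_r$ into $1$, the factor $X_r-t_p$ into $1-t_p$ for $p<r$, and the factor $X_q-t_r$ into $X_q$ for $q>r$. So, by \eqref{eq:X}, the exponent of $X_p$ drops by one for $p<r$ and rises by one for $p>r$. Now divide by the remaining $n-1$ variables and renumber them consecutively. The exponents become a permutation of $0,\ldots,n-2$, and the sign of the permutation changes by $(-1)^{r-1}$. The result is $\br{t_{n-1}^mV_{n-1}L_1\cdots L_{r-1}U_r\cdots U_{n-1}}$. The sum over $r$ is $\br{V_{n-1}T_jH}$.

\emph{The comparison.} It remains to construct
\begin{equation}\label{eq:compare}
\br{V_{n-1}G_jH}\approx\br{V_{n-1}T_jH}.
\end{equation}
We do so by induction on $j$, for all signed series $H$ in $t_{j+1},\ldots,t_{n-1}$, not only those in \eqref{eq:jH}. The case $j=0$ is trivial, and the case $j=1$ is \eqref{eq:telescope}. For $j\ge2$, put $c=\lambda_j$. Then
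\begin{align*}
G_j&\approx G_{j-1}(L_j+U_j)-G_{j-2}\,X_{j-1}^{c+1}X_j^{c},\\
T_j&\approx T_{j-1}(L_j+U_j)-T_{j-2}\,U_{j-1}L_j.
\end{align*}
In the first line we append any $\mu_j$ allowed by \eqref{eq:interlace}, use \eqref{eq:telescope}, and remove the sequences with $\mu_{j-1}>\mu_j$. These have $(\mu_{j-1},\mu_j)=(c+1,c)$, preceded by an arbitrary sequence from $G_{j-2}$. In the second line we append either letter, and remove the words in which an $L$ follows a $U$.

By induction, we may replace $G_{j-1}$ and $G_{j-2}$ by $T_{j-1}$ and $T_{j-2}$ inside the bracket. The difference of the two sides of \eqref{eq:compare} thus becomes $\br{V_{n-1}T_{j-2}RH}$, where
\begin{align*}
R&=U_{j-1}L_j-X_{j-1}^{c+1}X_j^c\\
&\approx-(t_{j-1}t_j)^{-1}X_{j-1}^cX_j^{c-1}\bigl(X_{j-1}+t_{j-1}X_{j-1}\cdot t_jX_j\bigr)\\
&\approx-(t_{j-1}t_j)^{-1}(X_{j-1}X_j)^c\,(X_{j-1}-t_j).
\end{align*}
In the last step we used $t_{j-1}X_{j-1}\approx X_{j-1}-1$ and then $1+t_jX_j\approx X_j$. The factor $X_{j-1}-t_j$ is the mirror image of the factor $X_j-t_{j-1}$ of $V_{n-1}$. The rest of $V_{n-1}$ is symmetric in $t_{j-1},t_j$, and $T_{j-2}H$ involves neither variable. So the difference cancels by \eqref{eq:swap}.
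\end{proof}

\section{A determinant for $\ASM_{n,i}$}\label{sec:final}

For $q\ge0$, put $D_q=X(X^q-t^q)$. Note that $D_0\approx0$.

\begin{problem}\label{prob:det}
For $1\le i\le n$, construct a sijection
\[
\ASM_{n,i}\Longrightarrow\det(D_1,\ldots,D_{n-1},t^{i-1}X^n).
\]
\end{problem}

\begin{proof}[Construction]
Reflect the matrix in its antidiagonal, so that the $1$ of the last column lies in row $n+1-i$. Then list, for each $r$, the columns whose top $r$ entries have sum $1$. This is the standard bijection \cite{MRR83} to monotone triangles with bottom row $1,\ldots,n$, and exactly $i$ rows of the triangle end with $n$. Hence $\ASM_{n,i}\approx\MT_{i-1}(1,\ldots,1)-\MT_i(1,\ldots,1)$, and Problem~\ref{prob:mt} gives
\[
\ASM_{n,i}\approx\br{t_n^{i-1}(1-t_n)\,V_n\,X_1\cdots X_n}.
\]
The product $S=\prod_{p=1}^n(X_p-t_p)$ is symmetric, and $S_0$ is a single positive element. So Problem~\ref{prob:factor} lets us insert $S$ into the bracket. Write
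\[
P_q(z)=\prod_{p=1}^q(z-t_p)\approx\sum_{j=0}^q(-1)^{q-j}e_{q-j}(t_1,\ldots,t_q)\,z^j,
\]
where $e_k$ is the $k$-th elementary symmetric polynomial. Since $SV_n\approx\prod_{q=1}^nP_q(X_q)$ and $(1-t_n)X_n\approx1$, we obtain
\[
\ASM_{n,i}\approx\Br{t_n^{i-1}P_n(X_n)\prod_{q=1}^{n-1}X_qP_q(X_q)}.
\]
Now $P_q(t_q)\approx0$, because it has the factor $t_q-t_q$. Therefore
\[
X_qP_q(X_q)\approx X_q\bigl(P_q(X_q)-P_q(t_q)\bigr)\approx\sum_{j=1}^q(-1)^{q-j}e_{q-j}(t_1,\ldots,t_q)\,D_j(t_q).
\]
By Problem~\ref{prob:triangular} with $H=t_n^{i-1}P_n(X_n)$, we may replace $X_qP_q(X_q)$ by $D_q(t_q)$ for all $q<n$. Finally, expand $P_n(X_n)$. The terms containing $e_k(t_1,\ldots,t_n)$ with $k>0$ cancel by Problem~\ref{prob:factor}, and only $X_n^n$ is left.
\end{proof}

Both bijections can now be read off from this determinant.

\begin{proof}[Construction for Problem~\ref{prob:product}]
Use Problem~\ref{prob:factor} to insert $\prod_{p=1}^n(1-t_p)^n$ into the determinant of Problem~\ref{prob:det}. By \eqref{eq:X}, we have $(1-t)^nD_q\approx E_q$ and $(1-t)^nX^n\approx1$. Hence
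\[
\ASM_{n,i}\approx\det(E_1,\ldots,E_{n-1},t^{i-1}).
\]
Apply Problem~\ref{prob:cramer} to the $n+1$ series $E_1,\ldots,E_{n-1},t^{i-1},1$. The first $n-1$ summands cancel by Problem~\ref{prob:kernel}. The last two have opposite signs, which gives
\[
\B_{n,i}\times\det(E_1,\ldots,E_{n-1},1)\approx\B_{n,1}\times\det(E_1,\ldots,E_{n-1},t^{i-1}).
\]
Thus $\B_{n,i}\times\ASM_{n,1}\approx\B_{n,1}\times\ASM_{n,i}$. Both sides are ordinary sets, so this sijection is a bijection.
\end{proof}

\begin{proof}[Construction for Problem~\ref{prob:dpp}]
For $n=1$ both sets are singletons. For $n>1$ and $i=1$, we use the bijection $\ASM_{n-1}\to\DPP_{n-1}$ that is available by induction. So let $i\ge2$. By \eqref{eq:X},
\[
D_q-D_{q-1}\approx(X^{q+1}-X^q)+t^{q-1}(1-t)X\approx C_q,\qquad\text{where }C_q=tX^{q+1}+t^{q-1}.
\]
Problems~\ref{prob:det} and~\ref{prob:triangular} therefore give
\begin{equation}\label{eq:C}
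\ASM_{n,i}\approx\det(C_1,\ldots,C_{n-1},t^{i-1}X^n).
\end{equation}
What remains is the usual lattice path description of DPPs, as in \cite{BDZ,FK2}.

A \emph{$q$-row} is a weakly decreasing sequence $(\pi_1,\ldots,\pi_\ell)$ of nonnegative integers with $\pi_1=q$. We give it the weight $t^\ell$. Recording the multiplicities of $0,\ldots,q$ among $\pi_2,\ldots,\pi_\ell$ identifies the $q$-rows with $tX^{q+1}$. In the same way, the $n$-rows with exactly $i-1$ entries $n$ form $t^{i-1}X^n$.

An element of the determinant in \eqref{eq:C} thus consists of a set $Q$ with $n\in Q\subseteq[n]$ and a $q$-row for each $q\in Q$, where the $n$-row has exactly $i-1$ entries $n$. The indices $q\notin Q$ use up the exponents $q-1$. So the $q$-row has length $\sigma(q)-1$ for some permutation $\sigma$ of $Q$, and the sign of the element is that of $\sigma$.

Draw a row $(\pi_1,\ldots,\pi_\ell)$ as the path from $(0,\pi_1)$ to $(\ell-1,0)$ with unit steps east and south whose east steps have heights $\pi_2,\ldots,\pi_\ell$. Apply the Lindstr\"om--Gessel--Viennot involution \cite{Lin,GV}: take the lexicographically first point that lies on two paths, and exchange the tails of the two paths through it that start lowest. This point has height less than $n$, so the number of entries $n$ is unchanged. The nonintersecting families survive, and for them $\sigma$ is the identity.

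List the rows of such a family by decreasing first entry, each indented one place more than the previous one. The paths are disjoint precisely when the columns of this array decrease strictly. So the survivors are the column-strict shifted arrays of rows in which a row beginning with $q$ has length $q-1$, and in which the largest entry is $n$ and occurs $i-1$ times.

Delete the zeros. A row beginning with $q$ now has length less than $q$. If it is not the top row, its $q-1$ original entries lay below positive entries, so the row above keeps at least $q$ entries. The result is therefore in $\DPP_{n,i}$. Conversely, pad each row of such a DPP with zeros to length $q-1$, where $q$ is its first entry. The row above, if any, has at least $q$ positive entries, so the columns still decrease strictly. Hence $\ASM_{n,i}\approx\DPP_{n,i}$, and this sijection between ordinary sets is a bijection.
\end{proof}

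\section{Concluding remarks}

Several of the main ingredients of \cite{FK1,FK2} have disappeared: signed intervals, monotone triangles with arbitrary integer rows, shifted Gelfand--Tsetlin patterns, the rotation of the bottom row, and the sijections for the Chu--Vandermonde summation and for products of determinants. If one reads $\approx$ as equality of formal series, the paper is also an elementary proof of the refined enumerations of ASMs and DPPs that quotes no determinant evaluation and no hypergeometric summation.

Our maps are composed by the involution principle. We make no claim about their running time, and we do not claim that they agree with the maps of \cite{FK2}. Nor do we track the further statistics of \cite{MRR83,BDZ}, such as the number of entries $-1$. It would be interesting to know whether the cancellations in Problems~\ref{prob:mt} and~\ref{prob:det} can be untangled into a map that avoids signs altogether.

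\end{document}
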